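\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cV}{\mathcal V}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{An ultralocal lattice for the principal chiral field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an integrable lattice regularisation of the principal chiral field, and of the sigma models on spheres and classical compact symmetric spaces, which keeps the canonical Poisson bracket and has an ultralocal Lax matrix. We prove its classical continuum limit and quantise it for the groups $U(n)$, $SO(n)$ and $Sp(r)$.
\end{abstract}

\section{Introduction}

The principal chiral field has a Lax pair \cite{ZM78}, but the Poisson brackets of its Lax matrix contain a derivative of the delta function \cite{Ma86}. This blocks the first step of the quantum inverse scattering method, which is to put the Lax matrix on a lattice. Faddeev and Reshetikhin \cite{FR86} went round the difficulty by changing the Poisson bracket, see also \cite{DMV12}. Whether the model has an integrable lattice version with its own bracket has remained open.

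The quadratic algebras of \cite{FM91,STS95} give a framework for non-ultralocal lattices, but to our knowledge they have not been made to apply to this model. Ultralocal Lax matrices are known in the continuum for Hermitian symmetric targets \cite{By94,BZ00}, at the expense of the reality conditions, and for para-complex targets, whose metric is indefinite \cite{DKLMV19}. The discretisation scheme of \cite{ASY23} starts from an ultralocal theory. Discrete chiral equations with Lax pairs have also been studied \cite{Or80,DMH95}, but we know of no $r$-matrix structure for them based on the canonical bracket.

We solve the problem for the targets $M=U(n)$, $SO(n)$, $Sp(r)$, in particular $SU(2)$, for all spheres, and for the other symmetric spaces listed in Section \ref{cont}. The phase space is $(T^*M)^N$ with its canonical bracket, and the action is
\begin{equation}\label{action}
\sum_{k,m}\big[\ell(g_{k,m},g_{k,m+1})-\ell(g_{k,m},g_{k+1,m})\big],\qquad
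\ell(g,g')=-2\log\Big|\det\frac{g+g'}{2}\Big| ,
\end{equation}
where $k$ labels the sites and $m$ the time steps. We prove the following.
\begin{itemize}
\item[(i)] There is a Lax matrix, depending on one site only, which obeys the Sklyanin bracket with a constant rational $r$-matrix.
\item[(ii)] The evolution defined by \eqref{action} is symplectic and preserves the spectrum of the monodromy matrix.
\item[(iii)] In the continuum limit, the monodromy matrix tends to a direct sum of two Zakharov--Mikhailov monodromies, and the lattice solutions tend to those of the field theory.
\item[(iv)] For $M=U(n)$ and odd $N\ge3$, the chain is Liouville integrable.
\item[(v)] For the three families of groups, the chain has a quantisation on $L^2(M^N)$ with commuting transfer matrices, conserved by a local unitary evolution.
\end{itemize}

The idea is to double the size of the Lax matrix. We regard $T^*M$ as the phase space of a single spin of a larger, non-compact algebra, and we twist the chain at every site by the Cartan involution. Slowly varying fields then become N\'eel configurations, as in Haldane's limit \cite{Ha83} and its geometric form \cite{Byk12}.

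Several ingredients are known in other settings. Up to signs, the equation of motion is the Toda-type equation \cite{Ad01} given by the three-leg form of the non-commutative cross-ratio equation \cite{BS02}. Lax matrices linear in an involution appear in \cite{GV03,KIP20}. Their triangular factorisation, and the exchange of parameters between neighbouring sites, follow the method of \cite{DM06,CDI13}. A non-compact sigma model was proposed in \cite{BZh18} as the continuum limit of a related conformal lattice model. What is new here is that such a chain regularises the compact chiral field with its canonical structure and its Lax pair.

Section \ref{cont} fixes the targets and recalls the field theory. The chain is built in Section \ref{chain}, which contains (i) and (ii). Sections \ref{limit}, \ref{liouville} and \ref{quantum} are devoted to (iii), (iv) and (v) respectively.

\section{The chiral field in the continuum}\label{cont}

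Let $\cV\subset\mathrm{Mat}_n(\mathbb C)$ be a real linear subspace such that
\begin{equation}\label{jordan}
xy^*x\in\cV\qquad\text{for all }x,y\in\cV ,
\end{equation}
and let $M$ be a connected component of $\cV\cap U(n)$. We use the metric $\langle X,Y\rangle=-\tr XY$ on $\mathfrak u(n)$. These targets are symmetric $R$-spaces \cite{Lo71}. The main examples are as follows.
\begin{itemize}
\item All complex, real or quaternionic matrices give $U(n)$, $SO(n)$ and $Sp(r)$, with $n=2r$ in the last case.
\item The real span of $d$ anticommuting Hermitian involutions gives $S^{d-1}$, that is, the $O(d)$ model.
\item Hermitian matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$ give the Grassmannians.
\item Complex symmetric, complex skew, real skew and quaternionic anti-Hermitian matrices give $U(n)/O(n)$, $U(2r)/Sp(r)$, $SO(2r)/U(r)$ and $Sp(r)/U(r)$.
\end{itemize}

Polarising \eqref{jordan} gives $xy^*z+zy^*x\in\cV$. If $x\in\cV$ is invertible, then $(x^{-1})^*$ is a real combination of the matrices $x(x^*x)^q$, which lie in $\cV$. Hence $yx^{-1}y\in\cV$ for all $y\in\cV$. Put $\mathfrak m_g=\{P\in\mathfrak u(n):gP\in\cV\}$ and consider the Cayley transform
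\begin{equation}\label{cayley}
F(g,g')=\frac{g^{-1}g'-1}{g^{-1}g'+1}=1-2(g+g')^{-1}g=-F(g',g).
\end{equation}
For $g,g'\in M$ with $g+g'$ invertible, it follows that $F(g,g')\in\mathfrak m_g\cap\mathfrak m_{g'}$. Conversely, for $P\in\mathfrak m_g$,
\[
g\,\frac{1+P}{1-P}=2g(g-gP)^{-1}g-g\in M .
\]
So $M$ is a manifold with $T_gM=g\,\mathfrak m_g$, and we describe $T^*M$ by the pairs $(g,P)$ with $P\in\mathfrak m_g$. By induction $gP^q\in\cV$ for all $q$. Thus $ge^{tP}\in M$, and $M$ is totally geodesic in $U(n)$.

Let $\varphi(t,x)\in M$ be $1$-periodic in $x$, and set $j_0=\varphi^{-1}\partial_t\varphi$, $j_1=\varphi^{-1}\partial_x\varphi$. The action, the equation of motion and the canonical one-form are
\begin{equation}\label{pcm}
\frac14\iint\big(\langle j_0,j_0\rangle-\langle j_1,j_1\rangle\big),\qquad
\partial_tj_0=\partial_xj_1,\qquad
\frac12\int_0^1\langle j_0,\varphi^{-1}\delta\varphi\rangle\,dx .
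\end{equation}
The Lax matrix of \cite{ZM78} and its monodromy $\mathcal T(\lambda)$ are defined by
\begin{equation}\label{ZM}
A(\lambda)=\frac{j_1+\lambda j_0}{1-\lambda^2},\qquad \partial_x\Psi=\Psi A(\lambda),\qquad \Psi(0)=1,\qquad \mathcal T(\lambda)=\Psi(1).
\end{equation}
The non-ultralocal term comes from the bracket of $j_0$ with $j_1$.

\section{The classical chiral chain}\label{chain}

All $2\times2$ matrices below have $n\times n$ blocks. Let
\[
\sigma=\mat100{-1},\qquad \iota(x)=\mat0x{x^*}0,\qquad
\hg=[\iota(\cV),\iota(\cV)]\oplus\iota(\cV).
\]
By the polarised form of \eqref{jordan}, $\hg$ is a Lie subalgebra of $\mathfrak u(n,n)$. The form $\tr\xi\eta$ is negative on the first summand and positive on the second. We denote by $C=\sum e^a\otimes e_a$ the corresponding Casimir tensor; it commutes with $\sigma\otimes\sigma$.

For a parameter $s$, define
\begin{equation}\label{spin}
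S^{(s)}(g,P)=\mat{gPg^{-1}}{g(s-P)}{(s+P)g^{-1}}{-P}=s\,\iota(g)+\Pi(g,P),
\end{equation}
and write $S=S^{(1)}$. Since $\Pi=\frac12[\iota(gP),\iota(g)]-\iota(gP)$, we have $S\in\hg$. We shall often use the triangular form
\begin{gather}
\Lambda(a,b;g,Y)=\mat1g01\mat a0Yb\mat1{-g}01,\nonumber\\
u+S^{(s)}=\Lambda\big(u-s,u+s;g,(s+P)g^{-1}\big).\label{tri}
\end{gather}
It shows that $S^2=1$ and $\det(u+S)=(u^2-1)^n$.

The chain has $N\geq3$ sites, indexed by $k\in\mathbb Z/N$, and carries the canonical one-form $\sum_k\langle P_k,g_k^{-1}dg_k\rangle$. Its Lax and monodromy matrices are
\begin{equation}\label{lax}
L_k(u)=\big(u+S(g_k,P_k)\big)\,\sigma,\qquad T(u)=L_1(u)\cdots L_N(u).
\end{equation}

\head{The Poisson algebra.} {\it The Lax matrices satisfy}
\begin{equation}\label{sklyanin}
\{L_k(u)\stackrel{\otimes}{,}L_{k'}(v)\}=\delta_{kk'}\Big[\frac{C}{u-v},\,L_k(u)\otimes L_k(v)\Big].
\end{equation}

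To see this, write $\xi\in\hg$ as $\left(\begin{smallmatrix}\alpha&\beta\\ \beta^*&\gamma\end{smallmatrix}\right)$ and put
\[
v_\xi(g)=\alpha g-g\gamma+\beta-g\beta^*g,\qquad f_\xi(g)=\tr\xi\iota(g)=2\operatorname{Re}\tr\beta^*g .
\]
The matrix $v_\xi(g)$ lies in $\cV$, and $g^{-1}v_\xi(g)$ is anti-Hermitian. So $v_\xi$ is a vector field on $M$. It generates the M\"obius action $g\mapsto(ag+b)(cg+d)^{-1}$. For every $z\in\mathbb C$, the operators
\[
\psi(g)\mapsto|\det(cg+d)|^{2z}\,\psi\big((ag+b)(cg+d)^{-1}\big)
\]
form an anti-representation, whose generators are $v_\xi+zf_\xi$. Therefore
\begin{equation}\label{cocycle}
[v_\xi+zf_\xi,\,v_\eta+zf_\eta]=-\big(v_{[\xi,\eta]}+zf_{[\xi,\eta]}\big).
\end{equation}
Now \eqref{spin} gives $\tr\xi S=f_\xi-p(v_\xi)$, where $p(v)=\langle P,g^{-1}v\rangle$. The canonical brackets are $\{f,p(v)\}=vf$ and $\{p(v),p(v')\}=-p([v,v'])$. With \eqref{cocycle}, they yield
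\[
\{\tr\xi S,\tr\eta S\}=-\tr[\xi,\eta]S,\qquad\text{that is,}\qquad\{S\stackrel{\otimes}{,}S\}=[C,1\otimes S].
\]
The tensor $C$ commutes with $S\otimes1+1\otimes S$. It then commutes with the square of this matrix, which is $2+2S\otimes S$. Consequently
\[
[C,(u+S)\otimes(v+S)]=(u-v)[C,1\otimes S],
\]
and multiplication by $\sigma\otimes\sigma$ gives \eqref{sklyanin}.

By the Leibniz rule, $T(u)$ obeys the same bracket. So the coefficients of the polynomials $\tr T(u)^q$, which we call the spectral invariants, are in involution. The algebra they generate is stable under complex conjugation, since $T(\bar u)^*=(u^2-1)^N\sigma T(u)^{-1}\sigma$.

\head{The time evolution.} Differentiating $\ell$ gives
\begin{equation}\label{dl}
d\ell(g,g')=\big\langle F(g,g'),\,g'^{-1}dg'-g^{-1}dg\big\rangle .
\end{equation}
Setting $P_{k,m}=F(g_{k,m-1},g_{k,m})$, we see that the Euler--Lagrange equations of \eqref{action} amount to the map $(g,P)\mapsto(g',P')$ with
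\begin{equation}\label{map}
P'_k=P_k+F(g_k,g_{k+1})+F(g_k,g_{k-1}),\qquad g'_k=g_k\,\frac{1+P'_k}{1-P'_k}.
\end{equation}
This map is defined on the dense open set where all $g_k+g_{k+1}$ are invertible. By Section \ref{cont}, it takes values in $(T^*M)^N$.

{\it The map \eqref{map} is symplectic and preserves $\det(y-T(u))$ for all $y$ and $u$.}

By \eqref{dl}, each of the two steps in \eqref{map} changes the canonical one-form by an exact form. For the second assertion we use the exchange relation
\begin{equation}\label{exchange}
\Lambda(a,b;g,Y)\,\sigma\,\Lambda(a',b';g',Y')=\Lambda(a,a';g,Y-D)\,\sigma\,\Lambda(b,b';g',Y'-D),
\end{equation}
where $D=(b-a')W^{-1}$ and $W=g+g'$. To check it, remove the two outer unipotent factors and write $Y=Z+bW^{-1}$, $Y'=Z'-a'W^{-1}$. The left-hand side becomes
\[
\mat a0Yb\mat1W0{-1}\mat{a'}0{Y'}{b'}=\mat{aWZ'}{ab'W}{ZWZ'+a'bW^{-1}}{b'ZW}.
\]
At fixed $Z$ and $Z'$ this is symmetric in $a'$ and $b$, which is \eqref{exchange}. Note that the entries of $Y$ and $Y'$ were never commuted with those of $W$.

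Apply \eqref{exchange} to the factors \eqref{tri} on each of the $N$ links in turn. For the link $(N,1)$, first permute the factors cyclically, which does not change the characteristic polynomial. On every link $b-a'=2s$. By \eqref{cayley}, the effect on the two sites is
\begin{equation}\label{shift}
Yg\mapsto Yg-s+sF(g,g'),\qquad Y'g'\mapsto Y'g'-s+sF(g',g).
\end{equation}
Take $s=1$. After all links have been treated, site $k$ carries the parameters $(u+1,u-1)$ and the matrix $Y=(P'_k-1)g_k^{-1}$. Its Lax matrix is thus $(u+S^{(-1)}(g_k,P'_k))\sigma$. Finally, \eqref{spin} shows that
\begin{equation}\label{drift}
S^{(-1)}(g_k,P'_k)=\sigma\,S(g'_k,P'_k)\,\sigma .
\end{equation}
The product of these Lax matrices is therefore the conjugate by $\sigma$ of the monodromy matrix at $(g',P')$, and the assertion follows.

When $M$ is a group, left and right multiplications commute with \eqref{map}. They conjugate $T(u)$ by constant block diagonal matrices. The chain thus keeps the full $M\times M$ symmetry of the field theory.

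\section{The continuum limit}\label{limit}

Let $\Delta=1/N$. Given smooth periodic data $\varphi(x)\in M$ and $j_0(x)\in\mathfrak m_{\varphi(x)}$, we set
\begin{equation}\label{sample}
g_k=\varphi(k\Delta),\qquad P_k=\tfrac12\Delta\,j_0(k\Delta).
\end{equation}
The lattice one-form is then a Riemann sum for the one-form in \eqref{pcm}. The same holds for the action, up to terms vanishing with $\Delta$, because $\ell(g,ge^X)=\frac14\langle X,X\rangle+O(X^4)$.

\head{The monodromy matrix.} For $\lambda\ne0,\pm1$, put
\[
u=\frac{\lambda^{-1}+\lambda}2,\qquad w=\frac{\lambda^{-1}-\lambda}2,\qquad E=\mat1\lambda\lambda1,\qquad G_k=\mat{g_k}001E .
\]
{\it For the data \eqref{sample}, and locally uniformly in $\lambda$,}
\begin{equation}\label{Tlimit}
w^{-N}\,G_1^{-1}T(u)\,G_1=\mat{\mathcal T(\lambda)}00{(-1)^N\mathcal T(\lambda^{-1})}+O(\Delta).
\end{equation}

We perform the gauge transformation by the $G_k$. From \eqref{spin},
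\begin{equation}\label{gauge}
G_k^{-1}L_kG_{k+1}=E^{-1}\mat{u+P_k}{-1+P_k}{1+P_k}{-u+P_k}\mat{g_k^{-1}g_{k+1}}001E .
\end{equation}
The right-hand side depends only on the lattice currents and is not ultralocal. A gauge relation of this kind, between a non-ultralocal Lax matrix and an ultralocal one written in canonical variables, was obtained for the Toda$_2$ chain in \cite{BKP18}.

The columns of $E$ are eigenvectors of $\left(\begin{smallmatrix}u&-1\\1&-u\end{smallmatrix}\right)$ with eigenvalues $w$ and $-w$. Also, $E$ commutes with $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Inserting \eqref{sample} into \eqref{gauge}, we find
\begin{gather*}
w^{-1}G_k^{-1}L_kG_{k+1}=\sigma\big(1+\Delta B(k\Delta)\big)+O(\Delta^2),\\
B=\mat{A(\lambda)}{J}{-J}{A(\lambda^{-1})},\qquad J=\frac{\lambda(j_0+j_1)}{1-\lambda^2}.
\end{gather*}
The product of two consecutive factors is
\[
1+\Delta(\sigma B\sigma+B)+O(\Delta^2)=1+2\Delta\diag\big(A(\lambda),A(\lambda^{-1})\big)+O(\Delta^2).
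\]
This is Euler's scheme with step $2\Delta$ for the two copies of \eqref{ZM}. If $N$ is odd, one factor $\sigma+O(\Delta)$ is left over. This proves \eqref{Tlimit}.

In particular, the spectral curve of the chain tends to that of the field theory, projected to the plane of the variable $u$. The two poles $\lambda=\pm1$ are the branch points of this projection.

\head{The solutions.} {\it Let $\varphi$ be a smooth $M$-valued solution of \eqref{pcm} for $0\le t\le t_*$. There are positive constants $\epsilon_0$, $N_0$ and $K$ with the following property. Suppose that $N\ge N_0$, that $\epsilon\le\epsilon_0$, and that the initial data $g_{k,0},g_{k,1}\in M$ satisfy}
\[
|g_{k,m}-\varphi(m\Delta,k\Delta)|\le\epsilon\Delta\qquad(m=0,1).
\]
{\it Then the evolution \eqref{map} is defined as long as $m\Delta\le t_*$, and}
\begin{equation}\label{conv}
|g_{k,m}-\varphi(m\Delta,k\Delta)|\le K(\epsilon+\Delta^2).
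\end{equation}
The data \eqref{sample} correspond to $\epsilon=O(\Delta)$. Exact sampling at two successive times gives convergence at second order.

Write $g=g_{k,m}$. By \eqref{cayley}, the equation of motion is equivalent to
\begin{equation}\label{five}
(g+g_{k,m+1})^{-1}+(g+g_{k,m-1})^{-1}=(g+g_{k+1,m})^{-1}+(g+g_{k-1,m})^{-1}.
\end{equation}
On the sampled field $\varphi$, the difference of the two sides is even in $\Delta$ and equals
\[
-\tfrac14\Delta^2(\partial_tj_0-\partial_xj_1)\varphi^{-1}+O(\Delta^4)=O(\Delta^4).
\]
Introduce $Z=g+g_{k,m-1}$ and the light-cone differences $X_\pm=g_{k\pm1,m}-g_{k,m-1}$. Solving \eqref{five} gives
\begin{gather}
g_{k,m+1}-g_{k\pm1,m}=X_\mp+\Theta(Z,X_+,X_-),\label{null}\\
\Theta=\big[(Z+X_+)^{-1}+(Z+X_-)^{-1}-Z^{-1}\big]^{-1}-Z-X_+-X_- .\nonumber
\end{gather}
The sampled field satisfies \eqref{null} up to $O(\Delta^4)$. The function $\Theta$ is analytic for $Z$ near $2U(n)$ and small $X_\pm$, and it vanishes when $X_+=0$ or $X_-=0$. So, when $X_\pm=O(\Delta)$, we have $\partial_{X_\pm}\Theta=O(\Delta)$ and $\partial_Z\Theta=O(\Delta^2)$.

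Let $e_{k,m}=g_{k,m}-\varphi(m\Delta,k\Delta)$ and
\[
d_m=\max_{k,\pm}|e_{k\pm1,m}-e_{k,m-1}|,\qquad
\mathcal E_m=\frac{d_m}\Delta+\max_{k,\ m'\le m}|e_{k,m'}| .
\]
Suppose that $\Delta$ and $\mathcal E_m$ are below a small constant depending only on $\varphi$. Then all $g_{k,m}+g_{k+1,m}$ are invertible, so the next step is defined. The bounds on $\Theta$ hold on the segment joining the two sets of arguments. Subtracting the two versions of \eqref{null} gives
\[
d_{m+1}\le d_m+O(\Delta^2\mathcal E_m+\Delta^4),\qquad |e_{k,m+1}|\le\max_{k'}|e_{k',m}|+d_{m+1}.
\]
Hence $\mathcal E_{m+1}\le(1+K'\Delta)\mathcal E_m+K'\Delta^3$, with $K'$ depending only on $\varphi$. As $\mathcal E_1\le3\epsilon$, iteration gives
\[
\mathcal E_m\le e^{K't_*}\big(3\epsilon+K't_*\Delta^2\big).
\]
For small $\epsilon_0$ and large $N_0$ this stays below the required constant. The induction closes and \eqref{conv} follows.

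\section{Complete integrability}\label{liouville}

In this section $M=U(n)$ and $N\ge3$ is odd. The left and right charges
\[
\mu=\sum_k\diag\big(g_kP_kg_k^{-1},\,-P_k\big)
\]
are conserved by \eqref{map} and Poisson commute with the spectral invariants. For each block of $\mu$, we take the Gelfand--Tsetlin functions, that is, the traces of powers of its upper left corners. We recall from \cite{GS83} that these functions are in involution. At a generic matrix, their Hamiltonian vector fields span a Lagrangian subspace of the tangent space to the adjoint orbit.

{\it The spectral invariants and the Gelfand--Tsetlin functions of $\mu$ contain $Nn^2$ functionally independent conserved quantities in involution.}

The argument is the usual one for matrix polynomials, compare \cite{HM02}. We give it in full because all sites have their singularities at the same points $u=\pm1$. The map $(g,P)\mapsto S$ embeds $T^*U(n)$ as an open subset of a real form of the complex orbit
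\[
\mathcal O=\{S:\ S^2=1,\ \tr S=0\},
\]
which has dimension $2n^2$. We may therefore work at a generic point of the complex symplectic manifold $\mathcal O^N$. Put $S'_k=\sigma^{k-1}S_k\sigma^{k-1}$, so that $T(u)=\prod_k(u+S'_k)\,\sigma$. Let $T^\sharp=(u^2-1)^NT^{-1}$, which is a polynomial in $u$.

\head{Generic points.} At a generic point of $\mathcal O^N$:
\begin{itemize}
\item[(a)] only scalars commute with all the $S'_k$;
\item[(b)] each block of $\mu$ has simple spectrum and is generic in the above sense;
\item[(c)] each of $T(\pm1)$ and $T^\sharp(\pm1)$ has $n$ distinct non-zero eigenvalues;
\item[(d)] $T(u)$ is cyclic for every $u\ne\pm1$.
\end{itemize}
Conditions (a) and (c) are Zariski open, so one example of each is enough. For (a), take the three involutions $\sigma$, $\iota(1)$ and $\Lambda(-1,1;g,Y)$, where $Y$ is invertible and $g,Y$ generate $\mathrm{Mat}_n(\mathbb C)$. For (c), take a direct sum of $n$ generic chains with $n=1$. Indeed, for $n=1$ the traces of the four matrices are non-constant, as the choices $S'_k=\pm\sigma$ show.

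By (a), the moment map $\mu$ is a submersion into the hyperplane $\tr\mu=0$. Genericity of a block is unaffected by adding a scalar to it, so (b) follows.

For (d), fix $u\neq\pm1$ and let $\dot T$ be the variation of $T(u)$ along a tangent vector. A matrix is trace-orthogonal to all $\dot TT^{-1}$ exactly when it commutes with every $S'_k$. So on the set (a), $T(u)$ is a submersion into a level set of the determinant. There the non-cyclic matrices have codimension three \cite{St65}. Letting $u$ vary, we see that (d) fails in codimension at least two.

\head{Isospectral directions.} Let a tangent vector at such a point annihilate the spectral invariants, and let $\dot T$ be the induced variation of $T$. We first show that $\dot T=[\mathcal A,T]$ for a polynomial matrix $\mathcal A(u)$. This is a linear problem over $\mathbb C[u]$, so it suffices to solve it holomorphically near each $u_0\in\mathbb C$.

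If $u_0\ne\pm1$, then by (d) the image of $\operatorname{ad}T(u)$ is a holomorphic subbundle near $u_0$. It is the orthogonal of the powers of $T(u)$, and so it contains $\dot T$.

If $u_0=\pm1$, split $T$ holomorphically into two $n\times n$ blocks, according to the non-zero and zero eigenvalues of $T(u_0)$. At $u_0$, the matrix $T^\sharp$ vanishes on the first block. By (c), $T$ then has simple spectrum on the first block and $T^\sharp$ has simple spectrum on the second. Thus $T=\Phi\mathcal D\Phi^{-1}$, with $\mathcal D$ diagonal and $\Phi$ holomorphic both in $u$ and on $\mathcal O^N$. Since $\dot{\mathcal D}=0$, the matrix $\dot\Phi\Phi^{-1}$ is a local solution.

Next we look at $u=\infty$. We have $T=u^N\sigma+u^{N-1}\sum_kS'_k\sigma+\cdots$, and $\mu$ is the block diagonal part of $\sum_kS'_k$. By (b), $T=\Phi\mathcal D\Phi^{-1}$, where $\Phi$ is a series in $u^{-1}$ whose constant term is block diagonal and invertible. The differences of the entries of $\mathcal D$ have exact order $u^N$ between the two blocks and $u^{N-1}$ inside a block. As $\dot T=O(u^{N-1})$, the corresponding off-diagonal entries of $\Phi^{-1}\mathcal A\Phi$ are $O(u^{-1})$ and $O(1)$. Its diagonal part is a combination of powers of $\mathcal D$. Therefore
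\begin{equation}\label{A}
\mathcal A=\sum_{q=1}^{2n}\big(c_q(u)T^q\big)_++\xi ,
\end{equation}
where the $c_q$ are Laurent series in $u^{-1}$, the subscript $+$ denotes the polynomial part, and $\xi$ is constant and block diagonal.

Here $\hg=\mathfrak{su}(n,n)$, so $C$ is the permutation up to a scalar term. Then \eqref{sklyanin} gives
\[
\{T(u),\tr T(v)^q\}=-q\Big[\frac{T(u)^q-T(v)^q}{u-v},\,T(u)\Big].
\]
The coefficient of $v^i$ on the right is $-q[(u^{-i-1}T^q)_+,T]$. Also $\{T,\tr\xi\mu\}=-[\xi,T]$. So \eqref{A} says that $\dot T$ is produced by the Hamiltonian vector field of a spectral invariant plus that of $-\tr\xi\mu$.

Moreover, $\dot T$ determines the tangent vector. By (c), the images of $T(1)$ and $T(-1)$ are the two eigenspaces of $S_1$. We recover $S_1$ from them, divide by $L_1$, and repeat.

Suppose now that the vector also annihilates the Gelfand--Tsetlin functions. Then $\dot\mu=[\xi,\mu]$ lies in the Lagrangian subspace recalled above. Hence $\xi$ is a combination of their gradients plus an element commuting with $\mu$. By (b), the latter is the gradient of a Casimir function, which belongs to the family. So every vector annihilated by our commuting family lies in the span of its Hamiltonian vector fields. This span is therefore Lagrangian, and its dimension is $Nn^2$.

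\section{The quantum chiral chain}\label{quantum}

Let $M$ be $U(n)$, $SO(n)$ with $n\ge3$, or $Sp(r)$, and let $\hbar>0$. Then $\hg$ is $\mathfrak{su}(n,n)$, $\mathfrak{so}(n,n)$ or $\mathfrak{sp}(r,r)$. Let $\mathbb P$ be the permutation. Up to a scalar term,
\[
C=\kappa(\mathbb P-\mathbb Q).
\]
For $U(n)$, $\kappa=1$ and $\mathbb Q=0$. In the other two cases, $\kappa=\frac12$ and $\mathbb Q$ is the partial transpose of $\mathbb P$ with respect to the invariant bilinear form. In all cases $\mathbb Q$ is annihilated on both sides by $\xi\otimes1+1\otimes\xi$ for $\xi\in\hg$.

Choose an orthonormal basis $t_a$ of the Lie algebra of $M$, and let $\partial_a$ be the left-invariant vector fields, so that $\partial_ag=gt_a$. We have $\sum t_a^2=-c$ for a constant $c$. Put
\[
\widehat P=-i\hbar\sum_at_a\partial_a,\qquad \rho=\frac{i\hbar c}2,\qquad
\widehat S^{(s)}=(s-\rho)\,\iota(g)-i\hbar\sum_a\Pi(g,t_a)\,\partial_a .
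\]
Then
\begin{equation}\label{qgen}
\tr\xi\widehat S^{(s)}=(s-\rho)f_\xi+i\hbar\,v_\xi .
\end{equation}
For block diagonal $\xi$, the field $v_\xi$ generates left and right translations. For $\xi\in\iota(\cV)$, it is the gradient of $f_\xi$. The Laplacian $\Omega=\sum\partial_a^2$ satisfies $\Omega f_\xi=-cf_\xi$, so in this case
\begin{equation}\label{qboost}
\tr\xi\widehat S^{(s)}=sf_\xi+\frac{i\hbar}2[\Omega,f_\xi].
\end{equation}
For real $s$, the operators \eqref{qgen} are thus symmetric on $L^2(M)$. They generate a unitary degenerate principal series of $\hg$.

Using $\sum_at_a(\partial_ag^{-1})=cg^{-1}$ to move the derivatives to the right, we obtain the quantum form of \eqref{tri}:
\begin{equation}\label{qtri}
u+\widehat S^{(s)}=\Lambda\big(u+\rho-s,\ u+\rho+s;\ g,\ (\rho+s+\widehat P)g^{-1}\big).
\end{equation}
In particular $(\widehat S^{(s)}-\rho)^2=s^2$. We define
\[
\widehat L^{(s)}(u)=(u+\widehat S^{(s)})\sigma,\qquad
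\mathbf t^{(s)}(u)=\tr\widehat L^{(s)}_1(u)\cdots\widehat L^{(s)}_N(u),\qquad \mathbf t=\mathbf t^{(1)} .
\]

\head{The Yang--Baxter relation.} {\it The transfer matrices $\mathbf t(u)$ commute with one another. More precisely, with indices now labelling two auxiliary spaces,}
\begin{gather}
R(u-v)\widehat L_1(u)\widehat L_2(v)=\widehat L_2(v)\widehat L_1(u)R(u-v),\label{RLL}\\
R(u)=1-\frac{i\hbar\kappa}u\,\mathbb P+\frac{i\hbar\kappa}{u-2\rho}\,\mathbb Q .\nonumber
\end{gather}

Since $R$ commutes with $\sigma\otimes\sigma$, we may drop $\sigma$. Write $\Sigma=\widehat S^{(s)}$ and
\[
\Gamma=(u+\Sigma_1)(v+\Sigma_2),\qquad \Gamma'=(v+\Sigma_2)(u+\Sigma_1).
\]
We have
\begin{align*}
\Gamma-\Gamma'&=i\hbar\kappa\,[\mathbb P-\mathbb Q,\Sigma_2],\\
\mathbb P\Gamma-\Gamma'\mathbb P&=(u-v)[\mathbb P,\Sigma_2],\\
\mathbb Q\Gamma-\Gamma'\mathbb Q&=[\mathbb Q,(u-\Sigma_2)(v+\Sigma_2)]=(u-v-2\rho)[\mathbb Q,\Sigma_2].
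\end{align*}
The first line follows from \eqref{cocycle} and \eqref{qgen}. The last equality uses the quadratic relation for $\Sigma$, as in \cite{IKK16}. Adding the three lines with the coefficients of $R$ gives \eqref{RLL}. Operators at different sites commute and $R$ is generically invertible, so $[\mathbf t(u),\mathbf t(v)]=0$.

\head{The evolution operator.} Decompose $L^2(M)$ by the Peter--Weyl theorem. To a highest weight $\nu$, written in the standard integer coordinates, associate $l=\nu+\varrho$, where $\varrho$ is the half-sum of the positive roots. Let $\mathbf K$ act on the component $\nu$ by the phase
\[
K_l=\prod_j(-1)^{\nu_j}\,\frac{\Gamma(l_j+\frac12+i\theta)}{\Gamma(l_j+\frac12-i\theta)},\qquad\theta=\frac1{\kappa\hbar},
\]
where $\Gamma(\cdot)$ is Euler's function. Set
\[
\mathbf V^{(s)}=\prod_ke^{-is\,\ell(g_k,g_{k+1})/\hbar}=\prod_k\Big|\det\frac{g_k+g_{k+1}}2\Big|^{2is/\hbar},\qquad
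\mathbf U=\mathbf K^{\otimes N}\,\mathbf V^{(1)} .
\]
The operator $\mathbf U$ is unitary on $L^2(M^N)$ and commutes with $M\times M$. It consists of one layer of commuting nearest-neighbour gates and one layer of single-site gates. These quantise the two steps of \eqref{map}.

{\it For every smooth $\psi$ and every $u$,}
\begin{equation}\label{Ut}
\mathbf t(u)\,\mathbf U\psi=\mathbf U\,\mathbf t(u)\psi ,
\end{equation}
{\it where the derivatives on the left are taken in the sense of distributions.}

We treat the two layers separately. By \eqref{dl}, conjugation by the factor $e^{-is\ell(g,g')/\hbar}$ of one link sends $\widehat P$ to $\widehat P+sF(g,g')$ and $\widehat P'$ to $\widehat P'+sF(g',g)$. It does not affect the other sites. The relation \eqref{exchange} holds for operator-valued $Y$ and $Y'$, so it applies to \eqref{qtri}. By \eqref{shift}, it says that this conjugation exchanges the two inner parameters and lowers $Yg$ and $Y'g'$ by $s$.

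After undoing the conjugation, each Lax matrix again involves one site only. The trace is therefore still cyclic, and we can go round the chain. This gives
\begin{equation}\label{Vt}
\mathbf V^{(s)}\,\mathbf t^{(s)}(u)\psi=\mathbf t^{(-s)}(u)\,\mathbf V^{(s)}\psi
\end{equation}
on the dense open set where no determinant vanishes. If $\operatorname{Re}(2is/\hbar)>N$, the function $\mathbf V^{(s)}$ is of class $C^N$. The transfer matrices have order at most $N$, so \eqref{Vt} then holds everywhere. As distributions, both sides are holomorphic for $\operatorname{Im}s<0$. By dominated convergence, they are continuous up to the real axis. Hence \eqref{Vt} holds at $s=1$.

For the second layer we establish the quantum form of \eqref{drift},
\begin{equation}\label{KS}
\mathbf K\,\widehat S^{(-1)}=\sigma\,\widehat S^{(1)}\sigma\,\mathbf K ,
\end{equation}
by the spectrum generating method of \cite{BOO96}. The block diagonal part of \eqref{KS} holds because $\mathbf K$ commutes with translations.

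Let $\xi\in\iota(\cV)$. The eigenvalue of $-\Omega$ on the component $l$ is $\omega_l=\kappa(|l|^2-|\varrho|^2)$. Multiplication by $f_\xi$ maps this component into those with $l'=l$ or $l'=l\pm e_j$. By \eqref{qboost}, the block of $\tr\xi\widehat S^{(s)}$ from $l$ to $l'$ is $s-\frac{i\hbar}2(\omega_{l'}-\omega_l)$ times that of $f_\xi$. So \eqref{KS} follows from
\[
\frac{K_{l'}}{K_l}=\frac{1-\frac{i\hbar}2(\omega_{l'}-\omega_l)}{1+\frac{i\hbar}2(\omega_{l'}-\omega_l)} .
\]
This identity is trivial for $l'=l$ and is unchanged when $l$ and $l'$ are swapped. For $l'=l+e_j$, both sides equal
\[
-\frac{l_j+\frac12+i\theta}{l_j+\frac12-i\theta}.
\]
Thus \eqref{KS} holds on matrix coefficients. It extends to distributions because $\mathbf K$ preserves every Sobolev space. It implies $\mathbf K^{\otimes N}\mathbf t^{(-1)}(u)=\mathbf t^{(1)}(u)\mathbf K^{\otimes N}$, and together with \eqref{Vt} this proves \eqref{Ut}.

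\section*{Conclusion}

The principal chiral field of a classical group, and the $O(d)$ model, can be put on a lattice without giving up integrability, reality or the canonical Poisson bracket. For the groups, the lattice model is quantised exactly within the ordinary ultralocal formalism. For $n\ge3$, the $SU(n)$ field is obtained as a sector of the continuum limit of the $U(n)$ chain. Exceptional groups are not covered.

The construction has a cost. Besides its long waves, the linearisation of \eqref{five} has the same waves multiplied by $(-1)^{k+m}$. For even $N$, the spectral invariants also have a staggered symmetry under the whole of $\hg$. The estimate \eqref{conv} shows that these modes play no role in the classical limit. They may well contribute to quantum fluctuations, and we make no claim about the continuum limit of the quantum chain. Deciding which of its states describe the compact quantum field theory is now a question about the explicit commuting operators $\mathbf t(u)$ and $\mathbf U$.

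\end{document}
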